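# Hyperbolic knots with prescribed genera and volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brittenham showed that hyperbolic knots of free genus one can have arbitrarily large volume. We show that the genus, free genus and canonical genus of a hyperbolic knot can be prescribed exactly, and its volume to within any $\varepsilon$, subject to three linear inequalities. Up to the values of the constants, these inequalities are also necessary. We also show that the canonical genus of a hyperbolic knot of free genus one can be any positive integer except 2.

## §0. Introduction

The *genus* $g(K)$ of a knot $K\subset S^3$ is the least genus of a Seifert surface for $K$. Allowing only *free* surfaces, those with handlebody exterior, gives the *free genus* $g_f(K)$. Allowing only surfaces produced by Seifert's algorithm gives the *canonical genus* $g_c(K)$. Always $g\le g_f\le g_c$. Moriah [Mh] found satellite knots of genus one and large free genus, and Kobayashi and Kobayashi [KK] realized $(g,g_f,g_c)=(n,2n,3n)$ by connected sums of doubled knots.

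For hyperbolic knots, Brittenham proved that $\operatorname{vol}(K)\le 122\,g_c(K)$ [Br1]. He then constructed knots of free genus one with arbitrarily large volume, and hence arbitrarily large canonical genus [Br2]. Stoimenow [St1] obtained large volume for each free genus at least two, with prescribed Alexander polynomial. Baker, Futer, Purcell and Schleimer [BFPS] did so for fibred knots of fixed genus. These results show that the volume is unbounded. We ask instead which values the four invariants can take together.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $\kappa$ with the following property. Let $g\le f\le c$ be positive integers and $V$ a real number such that*
$$c-g\ \ge\ \kappa(f-g+1),\qquad \kappa(f-g+1)\ \le\ V\ \le\ 2c .$$
*Then there are infinitely many hyperbolic knots $K$ with*
$$g(K)=g,\qquad g_f(K)=f,\qquad g_c(K)=c,\qquad |\operatorname{vol}(K)-V|<\varepsilon .$$

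Up to constants, the first hypothesis is forced by $g_f\le g_c$, and the upper bound on $V$ by Brittenham's inequality. The lower bound on $V$ is forced as well.

**Theorem 2.** *There is a constant $C$ such that $g_f(K)-g(K)\le C\operatorname{vol}(K)$ for every hyperbolic knot $K$.*

The case $g=f=1$ sharpens the theorem of [Br2].

**Corollary.** *Given $\varepsilon>0$, every sufficiently large $V$ is within $\varepsilon$ of the volume of a hyperbolic knot with free genus one and any prescribed canonical genus $c\ge V/2$. For $c=\lceil V/2\rceil$, the knot can be chosen to have at most $2V+O_\varepsilon(1)$ crossings.*

Volume is at most linear in the crossing number, so this order of growth is optimal. For free genus one we can also deal with small values of $c$. The "only if" part of the next statement is due to Stoimenow [St2].

**Theorem 3.** *A positive integer $c$ is the canonical genus of a hyperbolic knot of free genus one if and only if $c\ne2$.*

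From [Br2] we take the idea of twisting the bands of a surface along circles lying on concentric spheres. We compute the canonical genus by the method used for Whitehead doubles in [Tr], [Na], [Gr], [BJ]. Volumes are added along thrice-punctured spheres, following Adams [Ad1]. The main new tool is Lemma 4, a lower bound for the free genus coming from a twisted intersection form. (Kitayama [Ki] has a different bound using twisted coefficients.) Explicit examples are given in §5.

We write $E(\cdot)$ for the exterior in $S^3$. The regular ideal tetrahedron and octahedron have volumes $v_3=1.0149\ldots$ and $v_8=3.6638\ldots$.

## §1. Building the knots

**Words.** A *word* is a product of *syllables* $X^a$ and $Y^b$, with positive exponents and alternating letters. It describes an alternating rational tangle with ends NW, NE, SE, SW. Begin with the *core*, which is two horizontal arcs if the first letter is $X$ and two vertical arcs if it is $Y$. Reading from left to right, each $X$ adds a crossing between the eastern ends, and each $Y$ adds one between the southern ends.

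We picture the syllables as braids in successive concentric layers around the core. Then $X$ and $Y$ are half twists of opposite handedness. The *crossing circle* of a syllable is the unknot encircling its twist region. It can be placed on the concentric sphere just inside or just outside the syllable. There it separates east from west (for $X$), or north from south (for $Y$).

**The band.** For $1\le j\le g$ put
$$T=Y^{r}X^{m_1}\,Y^2X^{m_2}\cdots Y^2X^{m_j},\qquad r=2(g-j)+1,$$
where $m_1,\dots,m_{j-1}$ are even and $m=m_j$ is odd. This tangle lies in a ball $B$. Close it by arcs $\alpha_1,\alpha_2\subset\partial B$, joining the two western ends and the two eastern ends respectively. The result is an alternating knot.

Let $\Phi\subset B$ be the checkerboard surface containing the regions next to $\alpha_1$ and $\alpha_2$. It consists of disks and half-twisted bands following a plane graph. Our parity conditions make this graph bipartite, with the two end disks in the same class. So $\Phi$ is the surface given by Seifert's algorithm, and it has genus $g-1$. By Crowell and Murasugi [Cr], [Mu], the knot $\partial\Phi$ has genus $g-1$, and its Conway polynomial has degree $2g-2$. For $g=1$, the surface $\Phi$ is a band with $m+1$ half twists.

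**The knot.** Let $D$ be a diagram of a knot $J$, with $n$ crossings and writhe $w$. Thicken $J$ to the flat (blackboard framed) annulus $A$, with $\partial A=J_1\cup J_2$. A *bar* is an arc $t$ in a region of $D$ that runs from the left side of $J$ to its right side. Let $\Gamma=J\cup t$.

Put the ball $B$ in the place of $t$, so that $B\cap A=\alpha_1\cup\alpha_2$ with $\alpha_i\subset J_i$, and set
$$F=A\cup\Phi,\qquad K=\partial F .$$
Then $K$ is a knot and $F$ is a Seifert surface of genus $g$. Let $C_0\subset\partial B$ be the crossing circle of $X^m$, which is a meridian of $t$. Let $C_1,C_2$ be meridians of the other two edges of $\Gamma$, encircling $A$.

**The diagrams.** For Theorem 1 we take $d=f-g+1$ and a word $H$ ending in $Y$. Let $D$ be the alternating Montesinos diagram obtained by closing up the horizontal sum
$$H+Y^3+\dots+Y^3\qquad(d\text{ copies of }Y^3).$$
Let $t$ be the straight arc joining the two arcs of the core of $H$. Call $H$ *admissible* if

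(i) its strings join NW to SW and NE to SE, so that $J$ is a knot; and

(ii) $J$ runs through the two arcs of the core in the same direction, so that $t$ is a bar.

The letters $X$ and $Y$ act as the transpositions (NE SE) and (SE SW), so $H$ determines a permutation of three ends.

**Lemma 1.** *Given $d$ and the first letter of $H$, admissibility is equivalent to this permutation being one particular permutation. The permutations required for the two first letters have opposite signs.*

*Proof.* If (i) holds and $J$ enters $H$ at NW, then it leaves at SW, re-enters at an end $P$, and leaves at an end $P'$. Here $(P,P')$ is (NE, SE) for $d$ odd and (SE, NE) for $d$ even. For the vertical core, (i) and (ii) hold exactly when the ends SW, NE, SE of the core come out at SW, $P$, $P'$. For the horizontal core, they hold exactly when the ends NE, SW, SE do so. These permutations differ by a transposition. ∎

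## §2. The three genera

Let $P_L(v,z)$ be the HOMFLY polynomial, normalized to be 1 on the unknot. Morton's inequality [Mn] gives $\deg_zP_K\le 2g_c(K)$. If $D$ is a reduced prime alternating algebraic diagram, for instance an alternating two-bridge or Montesinos diagram as used here, then
$$\deg_zP_{\partial A}=2n-1 .\tag{1}$$
This is a theorem of Gruber [Gr]; see also [BJ, Proposition 4].

**Proposition 1.** *For such $D$ and any bar, $g_c(K)=n+g-1$ for all but at most one $m$. If $g=1$, this holds for every odd $m>0$.*

*Proof.* The diagram of $\partial A$ has $4n$ crossings. It has $2n+2$ Seifert circles, one for each region and each crossing of $D$. Attaching $\Phi$ merges the circles of its two end disks with the circle of the region containing $t$. So Seifert's algorithm gives a surface of Euler characteristic
$$(2-2n)+\chi(\Phi)-2=1-2(n+g-1).$$

Smoothing a crossing of $X^m$ gives the connected sum $L=\partial A\,\#\,\partial\Phi$. By (1), $\deg_zP_L=(2n-1)+(2g-2)$. Let $e(v)\neq0$ be the leading coefficient of $P_L$, and let $p_m(v)$ be the coefficient of $z^{2(n+g-1)}$ in $P_K$. The skein relation gives
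$$p_{m+2}=v^{\pm2}p_m\pm v^{\pm1}e,$$
with signs independent of $m$. So $p_m$ vanishes for at most one odd integer $m$, and Morton's inequality applies to the others.

For $g=1$ the exceptional value is $m=-1$, the flat band. Indeed, that diagram has $4n$ crossings and $2n+3$ Seifert circles, and so has genus $n-1$. ∎

**Lemma 2.** *Let $S$ be a Seifert surface for a knot. If drilling $k$ disjoint properly embedded arcs out of $E(S)$ leaves a handlebody, then the knot has free genus at most $\operatorname{genus}(S)+k$.*

*Proof.* Slide the ends of the arcs to the positive side of $S$ and tube along them. The exterior of the new surface is the given handlebody with $k$ one-handles attached, namely the insides of the tubes. ∎

**Lemma 3.** *Suppose that $K\cup C_0$ is hyperbolic, and fix $f$. For all large $m$, every Seifert surface $S$ for $K$ of genus at most $f$ can be isotoped to meet $\partial B$ transversely in $\alpha_1\cup\alpha_2$ and circles.*

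*Proof.* The manifold $E(K\cup C_0)$ does not depend on $m$. The length $l$ of the meridian of $C_0$, on a fixed embedded cusp, tends to infinity with $m$. Assume that $l>12f$.

Compress $S$ in $E(K)$ until every component is incompressible or a sphere. Isotope the union of the incompressible components to meet $C_0$ minimally. Its intersection with $E(K\cup C_0)$ is incompressible, by minimality and the irreducibility of $E(K)$. It is also $\partial$-incompressible, since the boundary consists of tori and no component is a $\partial$-parallel annulus.

The total length of the boundary curves of an essential surface on an embedded cusp is at most $6|\chi|$ [Ag, Theorem 5.1]. A component meeting $C_0$ in $k>0$ points would therefore give
$$kl\le6(2f-1+k)\le12fk,$$
which is false. So the incompressible components miss $C_0$. The spheres bound balls disjoint from these components, and can be shrunk off $C_0$ too.

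We recover $S$ by successively tubing along arcs, which miss $C_0$ by general position. Thus $S$ misses $C_0$, and it meets each disk of $\partial B-C_0$ in circles and one arc. The arc joins the two points of $K$ in that disk, and so can be isotoped to $\alpha_i$. ∎

Fix a complex number $\omega$ with $|\omega|=1$. Let $\rho$ be the rank one local system on $S^3-J_1$ with holonomy $\omega^{\operatorname{lk}(\gamma,J_1)}$ around a loop $\gamma$.

**Lemma 4.** *Suppose that $\omega^w\ne1$. Let $S$ be a Seifert surface for $K$ of genus $h$, positioned as in Lemma 3. Then $h\ge g$. If $S$ is free, then*
$$h\ \ge\ g+\dim H_2(E(\Gamma);\rho).$$

*Proof.* Let $\Omega=S^3-(K\cup\alpha_1)$ and $G=S\cap\Omega$. Since $J_1\subset K\cup\alpha_1$, the system $\rho$ is defined on $\Omega$.

The surface $G$ has Euler characteristic $2-2h$, two ends, and no closed components. A loop around one of the ends follows $J_2$, except for an arc in the simply connected set $B-\alpha_1$. Its holonomy is therefore $\omega^{\pm w}$. The two end loops are homologous up to sign, so both have non-trivial holonomy. Hence $H^1_c(G;\rho)\cong H^1(G;\rho)$ has dimension $2h-2$, and the skew-Hermitian form
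$$\langle\xi,\eta\rangle=\int_G\xi\wedge\bar\eta$$
on it is non-degenerate.

Capping off the circles of $S\cap\partial B$ outside $B$ turns a component of $S\cap B$ into a Seifert surface for $\partial\Phi$. So the interior of $S\cap B$ contains a subsurface $\Sigma$ of genus $g-1$ with connected boundary. As $\rho$ is trivial on $\Sigma$, the classes supported in $\Sigma$ form a non-degenerate subspace $U$ of dimension $2g-2$. Thus $h\ge g$, and $U^\perp$ is non-degenerate of dimension $2(h-g)$.

Now suppose that $S$ is free. Let $W=S^3-(A\cup B)$, which is homotopy equivalent to $E(\Gamma)$, and consider
$$H^1_c(W;\rho)\longrightarrow H^1_c(\Omega;\rho)\longrightarrow H^1_c(G;\rho).$$
Poincaré duality identifies $H^1_c$ with $H_2$ on each of our open 3-manifolds. The first map is injective, because $E(J)$ is $E(\Gamma)$ with a two-handle attached, so that even $H_2(W;\rho)\to H_2(S^3-J_1;\rho)$ is injective. The kernel of the second map is the image of $H^1_c(\Omega-G;\rho)\cong H_2(S^3-S;\rho)$. This group vanishes because $S$ is free.

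So the image $I$ of the composition has dimension $\dim H_2(E(\Gamma);\rho)$. It lies in $U^\perp$, since $W$ misses $\Sigma$. If $\xi,\eta$ are closed $\rho$-valued 1-forms with compact support in $W$, then $\xi\wedge\bar\eta$ extends by zero to an ordinary closed 2-form on $S^3$. Since $\partial S=\partial F$ and $F$ misses $W$,
$$\langle\xi,\eta\rangle=\int_S\xi\wedge\bar\eta=\int_F\xi\wedge\bar\eta=0 .$$
Thus $I$ is isotropic in $U^\perp$, and $\dim I\le h-g$. ∎

**Proposition 2.** *Let $D$ be built from an admissible word $H$, with $d=f-g+1$. Suppose that $6\nmid w$ and that $K\cup C_0$ is hyperbolic. Then $g(K)=g$ and $g_f(K)=f$ for all large $m$.*

*Proof.* Let $B_H$ be the ball containing the tangle $H$. Outside its core, $H$ is a braid, so we may identify $E(\Gamma)$ with $E(J\cup B_H)$.

We begin with the upper bounds. The surface $F$ has genus $g$. Cutting $E(F)$ along the bounded faces of the plane graph of $\Phi$ gives $E(\Gamma)$, so $E(F)$ is $E(\Gamma)$ with one-handles attached.

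In $d-1$ of the tangles $Y^3$, drill out an arc joining the two arcs of the core. This has the same effect as removing the balls containing these tangles. We have now removed a chain of $d$ balls, with consecutive balls joined by two parallel strands. Cutting along the $d-1$ disks between these pairs of strands leaves the exterior of the last rational tangle, which is a handlebody. By Lemma 2, $g_f(K)\le g+d-1=f$.

For the lower bounds take $\omega=e^{\pi i/3}$, a root of the Alexander polynomial of the trefoil. Replacing $H$ by two vertical arcs turns $J$ into a connected sum $J^*$ of $d$ trefoils, and by (i) this respects orientations. The map $\pi_1E(J\cup B_H)\to\pi_1E(J^*)$ is onto, so
$$\dim H_1(E(\Gamma);\rho)\ \ge\ \dim H_1(E(J^*);\rho)=d .$$
Since $\chi(E(\Gamma))=-1$ and $H_0=H_3=0$, we get $\dim H_2(E(\Gamma);\rho)\ge d-1=f-g$. Now apply Lemmas 3 and 4. ∎

## §3. The volume: preliminaries

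A *block* is a compact oriented 3-manifold with disjoint annuli in its boundary, subject to two conditions. The rest of the boundary consists of pairs of pants. The complement of the annuli has a complete finite volume hyperbolic metric with totally geodesic boundary.

Every homeomorphism between thrice-punctured spheres is isotopic to an isometry. So blocks may be glued along pants in any way, and their volumes add. We also allow *products* (pants)$\times I$, which have volume zero and only alter gluing maps.

The basic block $O$ is the exterior of the tetrahedral graph, with an annulus around each edge. It is the double of a regular ideal octahedron along four alternate faces, so its volume is $2v_8$. Each of its annular cusp sections is made of two squares, and has height equal to half its circumference.

We will use the following results.

* **(A)** Take a reduced alternating diagram of a prime non-split link that is not a closed 2-braid. Adding crossing circles that pass through distinct pairs of regions gives a hyperbolic link [Ad2]. The twice-punctured disks bounded by these circles are totally geodesic [Ad1].
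* **(B)** If the diagram has $\tau$ twist regions and the circles encircle some of them, the volume of this link is at most $10v_3(\tau-1)$ [La, Appendix].
* **(C)** A hyperbolic two-bridge link whose standard alternating diagram has $\tau$ twist regions has volume greater than $2v_3\tau-2.7066$ [GF, Appendix B].
* **(D)** Hyperbolic Dehn filling strictly decreases volume [Th1]. For each $\varepsilon>0$ there is $\eta>0$, independent of the manifold, such that a filling along slopes with normalized lengths $L_i$ satisfying $\sum L_i^{-2}<\eta$ is hyperbolic and decreases volume by less than $\varepsilon$ [HK, Theorems 1.2 and 5.12].

Normalized length is length on a cusp torus of area one. Some cusps may be left unfilled in (D): fill them along very long slopes, and then drill out the geodesic cores again.

*Mark* all the $X$-syllables of $T$. Mark some syllables of $H$, including the first and the last. Let $\Lambda$ be the link consisting of $K$, $C_1$, $C_2$ and the crossing circles of all marked syllables, $C_0$ among them. The circles coming from $H$ encircle two strips of $A$.

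Place each crossing circle on its concentric sphere. The part of a tangle exterior between two consecutive such spheres is a *shell*. Its annuli lie along the four strands and the two circles. A shell depends only on the unmarked syllables in it, since the half twists of a marked syllable preserve its circle.

A shell with no unmarked syllables is a copy of $O$. Write $\mu_k$ for the volume of a shell containing $k$ unmarked syllables of exponent one. Write $\nu_b$ for the volume of a shell containing a single unmarked syllable of exponent $b$. Let $Z_d$ be the part of $E(J)$ outside the last sphere of $H$, and $Z'$ the part of the exterior of $T$ inside its first sphere.

**Lemma 5.** *Shells are blocks, and $Z_d$ and $Z'$ are blocks or products. Moreover*
$$\operatorname{vol}Z_d\le10v_3d,\qquad \operatorname{vol}Z'<3v_8,\qquad \mu_k>2v_3k,\qquad \mu_{k+1}<\mu_k+2v_8,$$
*and $3<\nu_b<4v_8$, with $\nu_b\to4v_8$ as $b\to\infty$.*

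*Proof.* Cap off each boundary sphere of the piece with a twist region of two crossings, encircled by the given circle. These caps are products. So the piece is the complement of an alternating link with crossing circles, cut along the twice-punctured disks.

For a shell with $k$ unmarked syllables, the alternating link is two-bridge with $k+2$ twist regions. For $Z'$ it is the two-bridge link with word $Y^rX^2$, and for $Z_d$ it is the pretzel link $P(3,\dots,3,2)$. So (A) applies unless $r=1$ or $d=1$, and in those cases the piece is a product.

The bounds for $Z_d$ and $Z'$ follow from (B). The lower bounds for $\mu_k$ and $\nu_b$ follow from (C) and (D). Marking the last unmarked syllable of a shell drills out a circle and splits off a copy of $O$, so the remaining claims follow from (D). ∎

**Proposition 3.** *The link $\Lambda$ is hyperbolic. Its complement is the union of $Z_d$, $Z'$, the shells of $H$ and $T$, and three further copies of $O$.*

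*Proof.* Choose a regular neighborhood $N$ of $\Gamma$ that contains $F$ and has $C_0,C_1,C_2$ on its boundary. Then $N$ is the union of $B$ and two balls around the vertices of $\Gamma$. These meet along the two disks of $\partial B-C_0$ and the disks bounded by $C_1$ and $C_2$.

Each vertex ball has three of these disks on its boundary. They are joined in pairs by three arcs of $K$, the sides of a disk of $F$. So the exterior of $K$ in this ball is $O$. The exterior of $\Lambda$ in $B$ consists of $Z'$ and the shells of $T$.

Outside $N$ we have $Z_d$, the shells of $H$, and the region inside the first sphere of $H$. This last region is also a shell $O$, since $C_0$ and the first crossing circle of $H$ are curves of opposite types. All the pieces meet along pants. ∎

For a component of $\Lambda$ other than $K$, let $L$ denote the normalized length of its meridian.

**Lemma 6.** *(a) If the first $q$ syllables of $H$ are marked, then $L^2\ge q$ for $C_1$ and $C_2$.*

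*(b) Fix the unmarked exponents and the parities of the marked ones. Then $L$ for a crossing circle depends only on the exponent of its own syllable. For each positive integer $R$, at most $R$ values of that exponent give $L^2<R$.*

*Proof.* The pants cut each cusp torus in question into annuli whose cores are longitudes. Scale the torus so that the longitude is translation by 1 and the meridian is translation by $x+iy$, with $y>0$. Then
$$L^2=(x^2+y^2)/y\ \ge\ \max(y,\,2|x|).$$
Here $y$ is the sum of the heights of the annuli. Each of $C_1,C_2$ has two annuli of height $1/2$ in each of the $q$ innermost shells outside $N$. This proves (a).

To raise a marked exponent by two, twist once along the disk bounded by its crossing circle. For a syllable of $H$, follow this by twists along the disks bounded by $C_1$ and $C_2$, to make $A$ flat again. This is a homeomorphism of link complements. It changes $x$ by one for the given circle, always in the same direction, and preserves the meridians of the other crossing circles. This proves (b). ∎

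## §4. Proofs of the theorems

**Proof of Theorem 1.** Put $d=f-g+1$ and $n=c-g+1$.

*The constants.* Let $\eta$ be given by (D) for $\varepsilon/2$. Choose, in order:

* an integer $q\ge7$ with $2/q<\eta/4$;
* an even $b$ with $\delta=4v_8-\nu_b<\varepsilon/2$;
* an integer $p$ with $p\delta\ge7v_8$;
* an integer $R$ with $(q+1+2p)/R<\eta/4$.

Put $Q=pb+(q+1+2p)(2R+2)+6R+6$. All of these depend only on $\varepsilon$.

*The word.* Let $H$ end in $Y$ and consist, in order, of:

1. $q$ marked syllables;
2. $k$ unmarked syllables of exponent one, followed by a marked syllable;
3. $p$ pairs of syllables, the second of each pair being marked. In $u$ of the pairs the first syllable is unmarked with exponent $b$, and in the others it is marked.

The first four exponents will be odd, and all marked exponents after the seventh will be even. By choosing the parities of the fifth, sixth and seventh exponents we can obtain any permutation. Choose them to make $H$ admissible.

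The sign of the permutation is determined by the number of crossings of $H$ mod 2, and the first letter of $H$ is determined by $k$ mod 2. By Lemma 1, one parity of $k$ makes the number of crossings of $D$ congruent to $n$ mod 2. We consider only $k$ of this parity, with $0\le k\le n-3d-Q$. Since $n\geq\kappa d$, this range is non-empty when $\kappa$ is large.

*The volume.* By Proposition 3, $\Lambda$ has volume
$$V(j,k,u)=\operatorname{vol}Z_d+\operatorname{vol}Z'+(j-1)\nu_2+(2q+4+4p)v_8+\mu_k-u\delta .$$
For $j=1$ and the least $k$, the number $V(j,k,0)$ is at most $10v_3d$ plus a constant depending on $\varepsilon$. So it is at most $V$ if $\kappa$ is large. For $j=g$ and the greatest $k$,
$$V(j,k,0)>2(g-1)+2v_3(n-3d-Q-1)\ \ge\ 2(g-1)+2n=2c\ \ge\ V .$$
The middle inequality holds for large $\kappa$, because $v_3>1$ and $n\ge\kappa d$. This fixes $\kappa$.

Pass from the first pair $(j,k)$ to the second by steps $j\mapsto j+1$ and $k\mapsto k+2$. By Lemma 5, each step adds less than $7v_8$ to the volume. So some pair satisfies $V\le V(j,k,0)\le V+7v_8$. We can then choose $u\in\{0,\dots,p\}$ with
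$$|V(j,k,u)-V|\le\delta<\varepsilon/2 .$$

*The exponents.* By Lemma 6(b), we can give each marked syllable of $H$, other than the first and fourth, an exponent at most $2R+2$ for which $L^2\ge R$. Requiring $D$ to have exactly $n$ crossings now prescribes the sum $a_1+a_4$ of the two remaining exponents. This sum is even and at least $6R+6$.

Consider the $3R+3$ choices $a_1=1,3,\dots,6R+5$. At most $2R$ of them give $L^2<R$ for one of the two circles. Since the first four exponents are odd, the first and fourth syllables twist the same two strands, with opposite handedness. Their crossings therefore have opposite signs. So $w$ runs through an arithmetic progression with difference $\pm4$, and $6\mid w$ for at most $R+1$ of the choices. Some choice avoids both problems, and we fix it.

Finally, take $m_1,\dots,m_{j-1}$ so large that their circles contribute less than $\eta/4$ to $\sum L^{-2}$. Take any odd $m>0$ for which $C_0$ has $L^2\ge R$. With Lemma 6(a), this gives $\sum L^{-2}<\eta$, summed over the components of $\Lambda-K$.

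*Conclusion.* By (D), both $K\cup C_0$ and $K$ are hyperbolic, and $|\operatorname{vol}(K)-V|<\varepsilon$. For large $m$, Propositions 1 and 2 give $g_c(K)=c$, $g(K)=g$ and $g_f(K)=f$. As $m\to\infty$, the volumes converge to $\operatorname{vol}(K\cup C_0)$ strictly from below, so infinitely many of these knots are distinct. ∎

**Proof of the Corollary.** Only the bound on crossings remains. When $g=f=1$ we may take $m\le2R+1$ in the proof above. The surface $F$ is free of genus one and $K$ is hyperbolic, so $g_f(K)=1$. Proposition 1 gives $g_c(K)=c$, and the diagram has $4c+m+1$ crossings. ∎

**Proof of Theorem 2.** We use a theorem of Jørgensen and Thurston (see [KR]). After removing tubes about some disjoint simple closed geodesics from $E(K)$, the remaining manifold $M$ can be triangulated with $\tau\le C'\operatorname{vol}(K)$ tetrahedra, where $C'$ is universal. Thus $S^3$ is the union of $M$ and solid tori.

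Isotope a minimal genus Seifert surface $S$ to meet the tubes in as few meridian disks as possible. As in Lemma 3, $S\cap M$ is essential, so we may take it to be normal. Then $S$ cuts the edges, triangles, tetrahedra and solid tori into *pieces*. The three-dimensional pieces are balls and solid tori. Hence drilling all the edge pieces out of $E(S)$ leaves a handlebody.

Call a piece of a triangle a *rectangle* if it lies between two parallel normal arcs. Call an edge piece *special* if it lies on a triangle piece that is not a rectangle. Each triangle accounts for at most nine special pieces, so there are at most $36\tau$ of them.

We claim that every edge piece is joined to a special one by a chain of rectangles. Suppose not, and consider the set of edge pieces that are not so joined. A piece of a tetrahedron meets the boundary of that tetrahedron in a connected surface. So if one of its edge pieces lies in our set, they all do. Since $M-S$ is connected, every edge piece lies in the set. This is absurd, as the pieces containing a vertex are special.

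Now put the non-special edge pieces back, in order of decreasing chain distance from the special ones. When a piece is put back, some rectangle joins it to a different piece that is still drilled out. That rectangle is a disk in the current handlebody, and it crosses the meridian of the piece once. So we still have a handlebody after each step.

At the end, only a graph with at most $36\tau$ edges is drilled out, and each of its components meets $\partial E(S)$. Collapsing a spanning forest rooted in $\partial E(S)$ replaces it by at most $36\tau$ disjoint arcs. Lemma 2 gives $g_f(K)\le g(K)+36\tau$. ∎

**Proof of Theorem 3.** The figure-eight knot has $c=1$. No knot of genus one has canonical genus two [St2].

Let $c\ge3$. Take $D$ to be the standard $c$-crossing diagram of the $(2,c)$ torus knot if $c$ is odd, and of the hyperbolic twist knot if $c$ is even. Choose a crossing whose complementary tangle is rational. Let $t$ cut off the corner between the two incoming strands at that crossing. Then $t$ is a bar, and $E(\Gamma)$ is the exterior of the complementary tangle, a handlebody.

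With $g=1$, the surface $F$ is free of genus one, and $g_c(K)=c$ by Proposition 1. It suffices to show that $K\cup C_0$ is hyperbolic, for then $K$ is hyperbolic when $m$ is large.

Cut $E(K\cup C_0)$ along the twice-punctured disk bounded by $C_0$. This gives the exterior $M$ of the handcuff graph $J_1\cup t\cup J_2$, with an annulus around each edge. We show that $M$ is a block. It is irreducible, and it is not a product because the graph is not a theta graph. By Thurston's hyperbolization theorem for pared manifolds [Th2], it remains to check that:

1. $M$ contains no incompressible torus;
2. no sphere meets the graph exactly once; and
3. every sphere meeting it twice bounds a ball that meets it in an unknotted arc.

(1) Isotope an incompressible torus to meet $A$ minimally. Cutting $M$ along $A$ gives the handlebody $E(\Gamma)$, with two copies $A_\pm$ of $A$ in its boundary. So the torus meets $A$, and it contains an annulus $A'\subset E(\Gamma)$ whose boundary is essential in $A_+\cup A_-$.

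In $E(J)$ this annulus has boundary slope $w$. Either $J$ is hyperbolic, or it is a torus knot with $|w|=c$ and cabling slope $\pm2c$. So $A'$ is parallel to an annulus $A''\subset\partial E(J)$. The arc $t$ is not in the region of parallelism, since otherwise $\pi_1E(J)$ would embed in the free group $\pi_1E(\Gamma)$. Each component of $\partial E(J)-(A_+\cup A_-)$ contains an end of $t$, so $A''$ lies in $A_+$ or in $A_-$. This contradicts minimality.

(2), (3) The link $\partial A$ is a cable of a non-trivial knot, so it is non-split and prime. This gives (2). It also gives (3), unless both points lie on $t$. In that case the sphere bounds a ball meeting the graph in a subarc of $t$, and this subarc is unknotted by (1) and (2). ∎

## §5. Concluding remarks

Brittenham remarks in [Br2] that his argument produces no explicit knot of large volume. The block decomposition does, for knots closely related to his. Take $g=d=1$ and $T=YX^9$. Let $H=Y^{10}X^{10}\cdots Y^{10}$ have an odd number $s\ge5$ of syllables, all marked. This word is admissible by the proof of Lemma 1. Call the resulting knot $K_s$.

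**Proposition 4.** *The knot $K_s$ is hyperbolic, has free genus one and canonical genus $10s+3$, and satisfies*
$$3.4\,(s+2)<\operatorname{vol}(K_s)<7.4\,(s+2).$$

*Proof.* The complement of $\Lambda$ consists of $s+2$ copies of $O$. Expand the cusps until they touch at the midpoints of the edges of the octahedra. Every annulus then has circumference 2 and height 1, so the meridians of $C_1$ and $C_2$ have length at least $2s+2>10$.

If the twist region of a crossing circle were empty, its meridian would lie in the projection plane. This plane is a mirror of the adjacent copies of $O$, so the meridian would cross the annuli perpendicularly. Each half twist shears it by one. Each circle encloses at least ten half twists, so these meridians also have length greater than 10.

By [FKP, Theorem 1.1], filling along slopes of length at least $l>2\pi$ on disjoint cusps gives a hyperbolic manifold, and retains at least the fraction $(1-(2\pi/l)^2)^{3/2}$ of the volume. For $l=10$ this fraction exceeds $0.47$, which gives the volume bounds. The surface $F$ is free, and Proposition 1 gives the canonical genus. ∎

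We have not found the best constants in Theorem 1. Our proof allows any constant below $2v_3$ in place of the 2 in $V\le2c$. It would be interesting to know whether $2v_3$ is the true upper limit of $\operatorname{vol}/g_c$, as $g_c\to\infty$, for knots of free genus one. Apart from Theorem 3, we have also not determined which triples $(g,f,c)$ with $c-g<\kappa(f-g+1)$ occur. Stoimenow's exception shows that some of them do not.
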